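\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Threshold solutions of the 4D cubic NLS]{A short proof of the classification of subcritical\\ threshold solutions for the 4$d$ energy-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

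\begin{abstract}
Ma, Miao, Murphy, and Zheng classified the solutions of the focusing cubic NLS on $\R^4$ that have the energy of the ground state and smaller kinetic energy: up to symmetries, only one of them fails to scatter. We give a simpler proof. One interaction Morawetz estimate with a time-independent weight replaces Dodson's sub-threshold theory, and reproves his scattering theorem along the way. Near the ground state, a reflection argument shows that a non-scattering solution is radial, so that the theorem of Duyckaerts and Merle applies as it stands.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta) u=-|u|^2u,\quad (t,x)\in\R\times\R^4,\\
u|_{t=0}=u_0\in \dot{H}^1(\R^4).
\end{cases}
\end{equation}
Its solutions conserve the scale-invariant energy
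\[
E(u)=\tfrac12\int_{\R^4}|\nabla u|^2\,dx-\tfrac14\int_{\R^4}|u|^4\,dx .
\]
A solution \emph{scatters} as $t\to\pm\infty$ if $e^{-it\Delta}u(t)$ has a limit in $\dot H^1$. The basic example of a solution that does not scatter is the \emph{ground state}
\[
W(x)=\bigl(1+\tfrac{|x|^2}{8}\bigr)^{-1},\qquad \Delta W+W^3=0.
\]
Below the ground state there are no such examples.

\begin{theorem}[Scattering below the ground state, \cite{KM,Dodson}]\label{T:below}
If $E(u_0)<E(W)$ and $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$, then the solution to \eqref{nls} is global and scatters as $t\to\pm\infty$.
\end{theorem}

The radial case is due to Kenig and Merle \cite{KM} and the general case to Dodson \cite{Dodson}. The non-radial analogues in other dimensions are due to Killip and Vi\c{s}an \cite{KV} (five and higher) and to Su and Zhao \cite{SZ3} (three).

We call a maximal-lifespan solution to \eqref{nls} a \emph{subcritical threshold solution} if
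\[
E(u_0)=E(W)\qtq{and}\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}.
\]
Duyckaerts and Merle determined the radial ones. In the statement, $S_I(u)=\int_I\int_{\R^4}|u|^6\,dx\,dt$ is the scattering size. The \emph{symmetries} are spacetime translations, phase rotations, the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and the time reversal $u\mapsto\bar u(-t,x)$.

\begin{theorem}[Radial threshold solutions, {\cite[Theorems 1 and 2]{DM}}]\label{T:DM}
There is a global radial subcritical threshold solution $W^-$ such that $S_{(-\infty,0]}(W^-)<\infty$ and $W^-(t)\to W$ in $\dot H^1$ as $t\to+\infty$. Every radial subcritical threshold solution $u$ is global, and either $S_\R(u)<\infty$ or $u$ agrees with $W^-$ up to symmetries.
\end{theorem}

The radial hypothesis was removed by Ma, Miao, Murphy, and Zheng \cite{MMMZ}. Our purpose is to give a simpler proof of their result.

\begin{theorem}[General threshold solutions, \cite{MMMZ}]\label{T:main}
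Every subcritical threshold solution to \eqref{nls} is global. It either scatters as $t\to\pm\infty$ or agrees with $W^-$ up to symmetries.
\end{theorem}

For higher dimensions see \cite{SZ5} and the appendix of \cite{MMMZ}. Chen and Wang \cite{ChenWang} have recently treated dimension three, using the frequency-localized estimates of \cite{SZ3} and a modulation analysis.

The proof in \cite{MMMZ} has two demanding parts. The global part needs Theorem~\ref{T:below} and also the machinery behind it: long-time Strichartz estimates, a division into cascades and quasi-solitons, and an iterated interaction Morawetz estimate whose time-dependent radius comes from a smoothing algorithm. The local part derives differential equations for the modulation parameters and then adapts the spectral uniqueness argument of \cite[Sections 5--6]{DM} to non-radial functions.

The proof below uses none of this, and it does not assume Theorem~\ref{T:below}. Apart from the local theory and textbook inequalities, we quote three things: the variational and spectral description of $W$ (Lemmas~\ref{L:sobolev} and~\ref{L:spec}), the Palais--Smale condition of \cite{KV} (Lemma~\ref{L:PS}), and the statement of Theorem~\ref{T:DM}.

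\subsection{Outline of the proof of Theorem~\ref{T:main}}

We keep the plan of \cite{MMMZ}, which goes back to \cite{DM}. A non-scattering solution approaches the orbit of $W$ along a sequence of times. A solution that remains near this orbit is $W^-$. A compactness argument links the two statements. The simplifications are in the proofs of the two statements.

For the first, one must exclude almost periodic solutions whose kinetic energy stays uniformly below that of $W$. Section~\ref{S:gwp} reduces to a global solution of bounded length scale. Such a solution is bounded in $L^3$, and its mass on a ball of radius $L$ is $O(\log L)$. Both facts come from \cite{Dodson}, and we include short proofs. In Section~\ref{S:seq} we apply the interaction Morawetz identity with the weight $\langle x\rangle^{2-2\eps}$, cut off at radius $L$. This weight is close enough to $|x|^2$ for the sharp Sobolev inequality to give coercivity, and the cutoff costs only $L^{-2\eps}\log L$. As a result, the time averages of $\|u(t)\|_{L^3}^3$ decay like a \emph{power} of the length of the interval. We insert this decay back into the local mass bound, where the power beats the logarithm. Local conservation of mass then gives $u=0$. The argument never tracks the scale or the center of $u$, so there are no cases to distinguish.

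For the second, Section~\ref{S:near} combines the virial estimate of \cite{DM} with the Lipschitz continuity of the flow to bound how far a solution near $W$ can travel in $\dot H^1$. This gives exponential convergence to one ground state without modulation parameters. In Section~\ref{S:rigid} we subtract from $u$ its mirror image in a hyperplane through the center of that ground state. The difference is odd and decays exponentially. On odd functions the linearized energy is nonnegative, so the linearized flow grows at most linearly, and this forces the difference to vanish. Hence $u$ is radial. Section~\ref{S:main} concludes with a shortened form of the final argument of \cite{MMMZ}.

To our knowledge, playing the power gain against the logarithmic loss and reducing to radial solutions by reflection are new in this problem. Borrowed arguments are attributed where they appear.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
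\section{Notation and standard results}

\subsection{Notation}
We write $\|f\|_r$ for the $L^r(\R^4)$ norm and $\|f\|:=\|\nabla f\|_2$. The space $\dot H^1$ is a real Hilbert space with inner product $\Re\int\nabla f\cdot\nabla\bar g$, and orthogonality and derivatives of maps refer to this structure. Let $F(u)=|u|^2u$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Fix a smooth radial $\chi:\R^4\to[0,1]$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$, and put $\chi_L=\chi(\cdot/L)$. The operator $P_{\le N}$ has symbol $\chi_N$, and $P_N=P_{\le N}-P_{\le N/2}$. We abbreviate $u_N=P_Nu$, $u_{\le N}=P_{\le N}u$, and $u_{>N}=u-u_{\le N}$.

The isometries $g_{\lambda,y}f=\lambda^{-1}f((\cdot-y)/\lambda)$ of $\dot H^1$ form a group $G$. Set
\[
\W=\{e^{i\theta}gW:\theta\in\R,\ g\in G\},\quad \dd(f)=\inf_{w\in\W}\|f-w\|,\quad \delta(f)=\|W\|^2-\|f\|^2 .
\]
Since $g_{\lambda,y}W\rightharpoonup0$ as $|\log\lambda|+|y|\to\infty$, the infimum is attained whenever $\dd(f)<\|W\|$. In particular, $\W$ is closed.

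\subsection{The ground state}
The equation for $W$ gives $\|W\|^2=\|W\|_4^4=4E(W)$. Hence
\begin{equation}\label{delta}
E(f)=E(W)\quad\Longrightarrow\quad\|f\|^2-\|f\|_4^4=\delta(f).
\end{equation}

\begin{lemma}[Sharp Sobolev inequality, \cite{Aubin,Talenti}]\label{L:sobolev}
For $f\in\dot H^1$ we have $\|f\|_4^2\le\|f\|^2/\|W\|$. Equality holds exactly for the scalar multiples of elements of $\W$.
\end{lemma}

Thus $E(f)=E(W)$ and $\delta(f)=0$ together force $f\in\W$. Elements of $\W$ are stationary solutions. So, by uniqueness and continuity, a subcritical threshold solution satisfies $\delta(u(t))>0$ and $\dd(u(t))>0$ at all times.

\begin{lemma}[Nondegeneracy, \cite{Rey,BE}]\label{L:spec}
The eigenvalue problem $-\Delta h=\mu W^2h$, for real $h\in\dot H^1$, has discrete spectrum. The lowest eigenvalue is $1$, with eigenspace spanned by $W$. The next is $3$, with eigenspace spanned by $W_1:=W+x\cdot\nabla W$ and $\partial_1W,\dots,\partial_4W$.
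\end{lemma}

For $\|h\|\le1$ we have
\begin{equation}\label{expand}
\begin{gathered}
E(W+h)=E(W)+\F(h)+O(\|h\|^3),\\
\F(h):=\tfrac12\int|\nabla h|^2-3W^2(\Re h)^2-W^2(\Im h)^2\,dx .
\end{gathered}
\end{equation}
Let $\A=\{W,iW,W_1,\partial_1W,\dots,\partial_4W\}$. Applied to $\Re h$ and $\Im h$, Lemma~\ref{L:spec} shows that
\begin{equation}\label{coercive}
\F(h)\sim\|h\|^2\qtq{for}h\in\A^\perp .
\end{equation}

\subsection{Local theory}
A solution on an interval $I$ belongs to $C(I;\dot H^1)$, has finite scattering size on compact subintervals, and satisfies Duhamel's formula. A maximal-lifespan solution \emph{blows up forward} if $S_{[t,\sup I)}(u)=\infty$ for $t\in I$. Blowup backward is defined in the same way.

\begin{theorem}[Well-posedness and stability, \cite{CW,TV}; see {\cite[Section 1]{KV}}]\label{T:local}
Each $u_0\in\dot H^1$ generates a unique maximal-lifespan solution $u$, defined on an open interval $I$.
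\begin{itemize}
\item[(i)] If $u$ does not blow up forward, then $\sup I=\infty$ and $u$ scatters as $t\to+\infty$. The same holds backward. If $\|u_0\|$ is small, then $I=\R$ and $S_\R(u)\lesssim\|u_0\|^6$.
\item[(ii)] Let $0\in J\subset I$ be an interval with $S_J(u)<\infty$, and let $u_n$ be maximal-lifespan solutions with $u_n(0)\to u_0$ in $\dot H^1$. For large $n$ they exist on $J$ and $S_J(u_n)$ is bounded. Moreover, $u_n\to u$ in $L^\infty(J;\dot H^1)$.
\end{itemize}
\end{theorem}

Write $\Phi_t$ for the flow map.

\begin{lemma}\label{L:smooth}
There is a ball $B\subset\dot H^1$ centered at $W$ on which the maps $\Phi_t$, $|t|\le1$, are defined and have uniformly bounded first and second derivatives.
\end{lemma}

\begin{proof}
Let $\|u\|_X=\|\nabla u\|_{L^6_tL^{12/5}_x}$, so that $\|\nabla(u_1u_2u_3)\|_{L^2_tL^{4/3}_x}\lesssim\prod\|u_j\|_X$. On a short time interval, $\|e^{it\Delta}u_0\|_X$ is small for all $u_0$ near $W$. By Strichartz estimates, the Duhamel map is then a uniform contraction on a small ball of $X$. It is a real polynomial in $(u_0,u)$, so the solution depends smoothly on $u_0$, in $X$ and in $C_t\dot H^1$. As $W$ is stationary, we may compose finitely many of these local flows.
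\end{proof}

Let $p(f)=\Im(\bar f\nabla f)$. For a real weight $a$, define
\[
V_a(f)=2\int\nabla a\cdot p(f)\,dx,\quad
D_a(f)=\int4\Re(\nabla\bar f\cdot\nabla^2a\,\nabla f)-\Delta a\,|f|^4-\Delta^2a\,|f|^2\,dx .
\]
When $a\in C_c^\infty(\R^4)$, solutions obey the usual virial identities
\begin{equation}\label{virial}
\tfrac{d}{dt}\int a|u|^2\,dx=V_a(u),\qquad\tfrac{d}{dt}V_a(u)=D_a(u).
\end{equation}
Together they give the interaction Morawetz identity of \cite{CKSTT1}: with $p=p(u)$,
\begin{equation}\label{interaction}
\begin{aligned}
\tfrac{d}{dt}\int|u(y)|^2V_{a(\cdot-y)}(u)\,dy&=\int|u(y)|^2D_{a(\cdot-y)}(u)\,dy\\
&\quad-4\iint p(x)\cdot\nabla^2a(x-y)\,p(y)\,dx\,dy .
\end{aligned}
\end{equation}
By the Sobolev and Young inequalities, every functional here is continuous on $\dot H^1$. Theorem~\ref{T:local}(ii) therefore extends these identities from smooth solutions of finite mass to all solutions. Taking $a=\chi_L^2$ in the first identity and using Cauchy--Schwarz, we get
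\begin{equation}\label{mass}
\bigl|\,\|\chi_Lu(t)\|_2-\|\chi_Lu(0)\|_2\bigr|\lesssim\tfrac{|t|}{L}\,\sup_s\|u(s)\| .
\end{equation}

\subsection{Concentration-compactness}
Let $\Lambda(e)$ be the supremum of $S_I(u)$ over all solutions $u:I\times\R^4\to\C$ with $\sup_{I}\|u(t)\|^2\le e$. The \emph{critical kinetic energy} is
\[
E_c=\sup\{e:\Lambda(e)<\infty\}.
\]
The small data theory and the example $W$ show that $0<E_c\le\|W\|^2$.

\begin{lemma}[Palais--Smale condition, {\cite[Proposition 3.1]{KV}}]\label{L:PS}
Let $u_n$ be solutions on intervals $I_n\ni t_n$ such that $\limsup_n\sup_{I_n}\|u_n(t)\|^2\le E_c$ and
\[
\lim_{n\to\infty}S_{I_n\cap[t_n,\infty)}(u_n)=\lim_{n\to\infty}S_{I_n\cap(-\infty,t_n]}(u_n)=\infty .
\]
Then there are $g_n\in G$ such that a subsequence of $g_nu_n(t_n)$ converges in $\dot H^1$.
\end{lemma}

In \cite{KV} this is stated for every dimension at least three, with no assumption on the value of $E_c$. The $\limsup$ is required there to equal $E_c$, which follows from our hypotheses and the definition of $E_c$.

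Let $\K$ be the set of data whose maximal-lifespan solution blows up in both directions and satisfies $\sup_t\|u(t)\|^2\le E_c$. This set is invariant under $G$ and under the flow, and $0\notin\K$.

\emph{Every limit in Lemma~\ref{L:PS} belongs to $\K$.} To see this, apply symmetries so that $t_n=0$ and $u_n(0)\to v(0)$, where $v$ is a maximal-lifespan solution. By Theorem~\ref{T:local}(ii), $v$ blows up in both directions. For the same reason, each compact interval in the lifespan of $v$ lies in $I_n$ for large $n$, so the bound on the kinetic energy passes to $v$.

It follows that $\K\neq\emptyset$. Indeed, take solutions on compact intervals with $\sup_{I_n}\|u_n\|^2\le E_c+\frac1n$ and $S_{I_n}(u_n)\ge n$, and let $t_n$ split the scattering size in half.

For $f\ne0$, define the \emph{length scale} $\lambda(f)>0$ by $\|e^{\lambda(f)^2\Delta}f\|=\frac12\|f\|$. It is continuous in $f$, and $\lambda(g_{\mu,y}f)=\mu\lambda(f)$. So Lemma~\ref{L:PS} yields almost periodicity in the following form: every sequence $f_n\in\K$ has a subsequence along which
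\begin{equation}\label{AP}
f_n=g_{\lambda(f_n),x_n}\phi_n\qtq{with}x_n\in\R^4\qtq{and}\phi_n\to\phi\in\K\ \text{ in }\dot H^1 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global existence of almost periodic solutions}\label{S:gwp}

The first assertion below is proved by the local mass argument of \cite{KM}, in the form used in \cite{Dodson,ChenWang}. The second is the normalization of \cite[Section 4]{KV}, which we obtain by a standard point-selection device.

\begin{proposition}\label{P:global}
Every solution with data in $\K$ is global. At least one of them satisfies $\sup_{t\in\R}\lambda(u(t))<\infty$.
\end{proposition}

\begin{proof}
Let $u(0)\in\K$ and write $\lambda(t)=\lambda(u(t))$. Given times $t_n$, we put $\lambda_n=\lambda(t_n)$ and apply \eqref{AP} to $u(t_n)$.

Suppose that $T=\sup I<\infty$, and let $t_n\to T$. The solutions with data $\phi_n$ exist on a common interval $[0,c]$, so $c\lambda_n^2\le T-t_n\to0$. Hence $u(t_n)\rightharpoonup0$, and Rellich's theorem gives $\|\chi_Lu(t_n)\|_2\to0$ for each $L$. By \eqref{mass}, $\|\chi_Lu(0)\|_2\lesssim T/L$. Letting $L\to\infty$ we find $u(0)=0$, which is false. Negative times are handled in the same way.

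For an arbitrary sequence $t_n$, the solution $v$ with data $\phi$ is now known to be global. By Theorem~\ref{T:local}(ii), along the subsequence in \eqref{AP},
\begin{equation}\label{scales}
\lambda(t_n+\lambda_n^2s)/\lambda_n\to\lambda(v(s))>0\quad\text{locally uniformly in }s\in\R .
\end{equation}
This implies $\lambda(t)^2=o(|t|)$ as $|t|\to\infty$. Otherwise there are $|t_n|\to\infty$ with $t_n/\lambda_n^2$ bounded, and at $s=-t_n/\lambda_n^2$ the left side of \eqref{scales} is $\lambda(0)/\lambda_n\to0$.

Consequently $\mu_n:=\max_t\lambda(t)^2/(n+|t|)$ is attained at some $t_n$, and $\mu_n\to0$. If $|s|\le1/\mu_n$, then $|\lambda_n^2s|\le n+|t_n|$, and so
\[
\lambda(t_n+\lambda_n^2s)^2\le2\mu_n(n+|t_n|)=2\lambda_n^2 .
\]
By \eqref{scales}, the corresponding solution $v$ has $\lambda(v(s))^2\le2$ for all $s\in\R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
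\section{Sequential convergence to the ground state}\label{S:seq}

This section contains the global part of the proof.

\begin{proposition}\label{P:seq}
If a subcritical threshold solution $u:I\times\R^4\to\C$ blows up forward, then $\dd(u(t_n))\to0$ for some sequence $t_n\to\sup I$.
\end{proposition}

We deduce it from the kinetic energy form of Dodson's theorem, for which we give a new proof.

\begin{theorem}\label{T:Ec}
$E_c=\|W\|^2$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P:seq}]
We have $\|u(t)\|^2<\|W\|^2=E_c$ and $S_{[t,\sup I)}(u)=\infty$ for every $t\in I$. By the definition of $E_c$, there are $t_n\to\sup I$ with $\delta(u(t_n))\to0$. By Lemma~\ref{L:PS}, a subsequence of $g_nu(t_n)$ converges to some $\phi$. Since $E(\phi)=E(W)$ and $\delta(\phi)=0$, we have $\phi\in\W$.
\end{proof}

For the rest of the section we assume that $\theta:=E_c/\|W\|^2<1$, and we let $u$ be the solution of bounded length scale from Proposition~\ref{P:global}. We will reach the contradiction $u(0)=0$. Implicit constants may depend on $u$.

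\subsection{Decay and local mass}
We first note that
\begin{equation}\label{small}
\lim_{N\to0}\sup_{t\in\R}\|u_N(t)\|=0\qtq{and}\lim_{|T|\to\infty}\|e^{i(t-T)\Delta}u(T)\|_4=0\quad(t\in\R).
\end{equation}
Indeed, by \eqref{AP} and the bound on $\lambda(u(t))$, these reduce to the facts that, for fixed $\phi\in\dot H^1$, $\|P_N\phi\|\to0$ as $N\to0$ and $\|e^{is\Delta}\phi\|_4\to0$ as $|s|\to\infty$. The second limit gives the reduced Duhamel formulas (cf.\ \cite{TVZ})
\begin{equation}\label{duhamel}
u(t)=-i\int_0^\infty e^{-is\Delta}F(u(t+s))\,ds=i\int_0^\infty e^{i\tau\Delta}F(u(t-\tau))\,d\tau ,
\end{equation}
where the improper integrals converge in $L^4$.

The next lemma is a version of the additional decay found in \cite{KV,Dodson}. As in \cite{KV}, it comes from a recurrence in the frequency.

\begin{lemma}\label{L:decay}
There is $r\in(2,3)$ such that $u\in L^\infty_tL^r_x$. In particular, $b(t):=\|u(t)\|_3^3$ is bounded on $\R$.
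\end{lemma}

\begin{proof}
For dyadic $N$ and $M$, set
\[
\alpha_N=\sup_{M\le N}\sup_{t\in\R}\bigl(M^{-1/3}\|u_M(t)\|_6\bigr)^{1/2},\qquad\beta_N=\sum_{k\ge0}2^{-k/3}\alpha_{2^kN}.
\]
Both sequences are nondecreasing. By Bernstein's inequality and \eqref{small}, both are bounded and tend to $0$ as $N\to0$. We have
\begin{equation}\label{L3}
\|u_N\|_3\le\|u_N\|_2^{1/2}\|u_N\|_6^{1/2}\lesssim N^{-1/3}\alpha_N .
\end{equation}
Summing over frequencies gives $\|u_{>N}\|_3\lesssim N^{-1/3}\beta_N$ and $\|u_{\le N}\|_6\lesssim N^{1/3}\alpha_N^2$. Now write
\[
F(u)=F(u_{\le N})+O(|u_{>N}||u_{\le N}|^2)+O(|u_{>N}|^3).
\]
By the Bernstein and H\"older inequalities,
\begin{align*}
\|P_NF(u)\|_{6/5}&\lesssim\bigl(N^{-1}\|\nabla u_{\le N}\|_2+\|u_{>N}\|_2\bigr)\|u_{\le N}\|_6^2+N^{2/3}\|u_{>N}\|_3^3\\
&\lesssim N^{-1/3}(\alpha_N^4+\beta_N^3)\lesssim N^{-1/3}\beta_N^3 .
\end{align*}
From \eqref{duhamel} and the dispersive and Bernstein estimates,
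\[
\|u_N(t)\|_6\lesssim N^{-1/3}\beta_N^3\int_0^\infty\min\{N^{8/3},s^{-4/3}\}\,ds\lesssim N^{1/3}\beta_N^3 .
\]
As $\beta_N$ is nondecreasing, this gives $\alpha_N\lesssim\beta_N^{3/2}$. But $\beta_N=\alpha_N+2^{-1/3}\beta_{2N}$ and $\beta_N\to0$, so $\beta_N\le2^{-1/4}\beta_{2N}$ for all small $N$. Hence $\beta_N\lesssim N^{1/4}$ and $\alpha_N\lesssim N^{3/8}$, and \eqref{L3} yields
\[
\|u_N(t)\|_3\lesssim\min\{N^{1/24},N^{-1/3}\}.
\]
Interpolating with $\|u_N\|_2\lesssim N^{-1}$, we obtain $\sum_N\|u_N(t)\|_r\lesssim1$ for $r<3$ close to $3$.
\end{proof}

The following is a pointwise-in-time form of Dodson's logarithmic bound \cite{Dodson}. It is proved by the double Duhamel argument of \cite{CKSTT2,KV}.

\begin{lemma}\label{L:log}
For each $L\ge2$ there is a kernel $k_L\ge0$ on $(0,\infty)^2$ with $\iint k_L\lesssim\log L$ such that, for all $t\in\R$ and $y\in\R^4$,
\begin{equation}\label{log}
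\|\chi_L(\cdot-y)u(t)\|_2^2\lesssim L^{-2}+\iint k_L(s,\tau)\,b(t+s)\,b(t-\tau)\,ds\,d\tau .
\end{equation}
In particular, the left side is $O(\log L)$.
\end{lemma}

\begin{proof}
Let $w=\chi_L^2(\cdot-y)$. Since $\|u_{>L}\|_2\lesssim L^{-1}$, it suffices to estimate $\langle wu_{\le L},u_{\le L}\rangle_{L^2}$. We substitute one of the two formulas \eqref{duhamel} for each factor, which is legitimate because $w\in L^2$. As $b=\|F(u)\|_1$, the bound \eqref{log} follows from
\begin{gather*}
\bigl|\langle we^{i\tau\Delta}P_{\le L}f,\,e^{-is\Delta}P_{\le L}g\rangle_{L^2}\bigr|\lesssim k_L(s,\tau)\|f\|_1\|g\|_1,\\
k_L(s,\tau):=\min\{L^4,\ L^4(s\tau)^{-2},\ (s+\tau)^{-2}\}.
\end{gather*}
The first of these three bounds is Bernstein's inequality. The second follows from the dispersive estimate and $\|w\|_1\lesssim L^4$. For the third, expand $w$ in plane waves and use $\|\hat w\|_1\lesssim1$, the Galilean identity
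\[
\bigl|e^{is\Delta}[e^{ix\cdot\xi}e^{i\tau\Delta}f](x)\bigr|=\bigl|[e^{i(s+\tau)\Delta}f](x-2s\xi)\bigr|,
\]
and the dispersive estimate.

To integrate $k_L$ we may restrict to $\tau\le s$. The region $s\le L^{-2}$ contributes $O(1)$, and the region $L^{-2}\le s\le L^2$ contributes $O(\log L)$. For $s\ge L^2$ we use $k_L\le s^{-2}\min\{1,L^4\tau^{-2}\}$ and get $O(1)$.
\end{proof}

\subsection{An interaction Morawetz estimate with a power gain}
This is the only place where $\theta<1$ is used. The passage from $u$ to $|u|$ in Step~1 rests on the sum-of-squares structure found by Planchon and Vega \cite{PV}, and appears in this form in \cite{SZ3}. The use of the sharp Sobolev inequality in Step~2 follows \cite{Dodson}.

\begin{proposition}\label{P:mor}
There is $\gamma>0$ such that $\frac1T\int_Jb(t)\,dt\lesssim T^{-\gamma}$ for every interval $J$ of length $T\ge32$.
\end{proposition}

\begin{proof}
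Let $L=T^{1/5}\ge2$. With $\eps\in(0,\frac14)$ to be chosen in terms of $\theta$, put
\[
a=\chi_L\langle x\rangle^{2-2\eps},\qquad\psi=\chi_L\langle x\rangle^{-\eps},\qquad M(t)=\int|u(t,y)|^2V_{a(\cdot-y)}(u(t))\,dy .
\]
For $|x|\le L$, direct calculation gives
\begin{equation}\label{inside}
\nabla^2a=2(1-\eps)\psi^2\Bigl(\mathrm{Id}-2\eps\frac{x\otimes x}{\langle x\rangle^2}\Bigr)\ge0,\quad|\Delta^2a|\lesssim\frac{\eps\psi^2}{|x|^2},\quad|\nabla\psi|\le\frac{\eps\psi}{|x|}.
\end{equation}
For $L\le|x|\le2L$ we have
\begin{equation}\label{outside}
|\nabla^2a|+\psi^2\lesssim L^{-2\eps},\qquad|\Delta^2a|+|\nabla\psi|^2\lesssim L^{-2-2\eps}.
\end{equation}
The constants in both displays are absolute. Suppressing $t$, we will measure errors by
\[
\mathcal E=L^{-2\eps}\int e\,m\,dx,\quad e=|\nabla u|^2+|u|^4+L^{-2}|u|^2,\quad m(x)=\int_{|x-y|\le2L}|u(y)|^2\,dy .
\]

\emph{Step 1: removing the phase.} Let $v=|u|$ and $q=p(u)/v$, with $q=0$ where $u=0$. Almost everywhere, $|q|\le|\nabla u|$ and $\Re(\nabla\bar u\otimes\nabla u)=\nabla v\otimes\nabla v+q\otimes q$. Put $Z=v(y)q(x)-v(x)q(y)$. Since $a$ is even, \eqref{interaction} becomes
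\[
M'=\int v(y)^2D_{a(\cdot-y)}(v)\,dy+2\iint Z\cdot\nabla^2a(x-y)\,Z\,dx\,dy .
\]
The last integrand is nonnegative for $|x-y|\le L$. By \eqref{outside}, the remaining region contributes $O(\mathcal E)$.

\emph{Step 2: coercivity.} Let $h=\psi v$, so that $\psi\nabla v=\nabla h-v\nabla\psi$. We compare the integrand of $D_a(v)$ with $8(|\nabla h|^2-v^2h^2)$. By \eqref{inside}, on $|x|\le L$ they differ by
\[
O(\eps)\bigl(|\nabla h|^2+v^2h^2+|x|^{-2}h^2\bigr).
\]
By \eqref{outside}, on $L\le|x|\le2L$ both are $O(L^{-2\eps}e)$. Lemma~\ref{L:sobolev} gives
\[
\int v^2h^2\,dx\le\|u\|_4^2\|h\|_4^2\le\frac{\|u\|^2}{\|W\|^2}\|h\|^2\le\theta\|h\|^2 .
\]
With Hardy's inequality, we conclude that
\[
D_a(v)\ge\bigl(8(1-\theta)-C\eps\bigr)\|h\|^2-CL^{-2\eps}\int_{|x|\le2L}e\,dx
\]
for an absolute constant $C$. Fix $\eps$ so that $C\eps\le1-\theta$.

The same bound holds for $D_{a(\cdot-y)}(v)$, with $h_y=\psi(\cdot-y)v$ in place of $h$ and the ball centered at $y$. Tile $\R^4$ by unit cubes $Q$. If $y\in Q$, then $\|h_y\|\gtrsim\|h_y\|_{L^4(Q)}\gtrsim\|u\|_{L^2(Q)}$. Integrating against $v(y)^2\,dy$ and using Step~1, we find $c>0$ such that
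\begin{equation}\label{Mprime}
M'(t)\ge c\,z(t)^4-C\mathcal E(t),\qtq{where}z(t):=\sup_Q\|u(t)\|_{L^2(Q)} .
\end{equation}

\emph{Step 3: the error and boundary terms.} Lemma~\ref{L:log} gives $\|m\|_\infty\lesssim\log L$. Young's inequality gives $\|m\|_{3/2}\lesssim L^4\|u\|_3^2$ and $\|m\|_4\lesssim L^3\|u\|_4^2$. Thus, by Lemma~\ref{L:decay},
\[
L^{-2}\int|u|^2m\,dx\le L^{-2}\|u\|_3^2\,\|m\|_{3/2}^{1/2}\,\|m\|_\infty^{1/2}\lesssim(\log L)^{1/2},
\]
and so $\mathcal E\lesssim L^{-2\eps}\log L$. Since $|\nabla a|\lesssim L$, we also have $|M|\lesssim L\|m\|_4\|u\|_4\|\nabla u\|_2\lesssim L^4$. Integrating \eqref{Mprime} over $J$ now gives
\begin{equation}\label{z}
\frac1T\int_Jz(t)^4\,dt\lesssim\frac{L^4}{T}+L^{-2\eps}\log L\lesssim T^{-\eps/5}.
\end{equation}

\emph{Step 4: from $z$ to $b$.} Let $r$ be as in Lemma~\ref{L:decay}. On a unit cube, $\|u\|_{L^2(Q)}\le\|u\|_{L^4(Q)}\lesssim\|\nabla u\|_{L^2(Q)}+\|u\|_{L^r(Q)}$. Therefore
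\[
b\le\sum_Q\|u\|_{L^2(Q)}\|u\|_{L^4(Q)}^2\le z^{3-r}\sum_Q\|u\|_{L^4(Q)}^r\lesssim z^{3-r}\bigl(\|\nabla u\|_2^r+\|u\|_r^r\bigr)\lesssim z^{3-r}.
\]
By \eqref{z} and H\"older's inequality, the proposition holds with $\gamma=\eps(3-r)/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Ec}]
Average \eqref{log} over $t\in[0,T]$. For each $(s,\tau)$, bound $b(t-\tau)$ by a constant and apply Proposition~\ref{P:mor} on $[s,s+T]$. For all $T\ge32$ and $L\ge2$ this gives
\[
\frac1T\int_0^T\|\chi_Lu(t)\|_2^2\,dt\lesssim L^{-2}+T^{-\gamma}\log L .
\]
By \eqref{mass}, it follows that
\[
\|\chi_Lu(0)\|_2^2\lesssim T^2L^{-2}+T^{-\gamma}\log L .
\]
Take $L=T^2$ and let $T\to\infty$. We obtain $u(0)=0$, although $0\notin\K$. Hence $\theta=1$.
\end{proof}

\begin{remark}
Theorem~\ref{T:below} follows. By Lemma~\ref{L:sobolev}, $\|f\|\le\|W\|$ implies $\|f\|^2\le4E(f)$. By continuity, a solution as in Theorem~\ref{T:below} therefore satisfies $\sup_t\|u(t)\|^2\le4E(u_0)<E_c$.
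\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis near the ground state}\label{S:near}

Here we bound the motion of a threshold solution while it is close to $W$. Constants in this section are absolute. Lemma~\ref{L:dist} and the virial argument in Lemma~\ref{L:travel} follow \cite{DM}.

\begin{lemma}\label{L:dist}
There is $c_0>0$ such that $|\delta(f)|\ge c_0\dd(f)$ whenever $E(f)=E(W)$ and $\dd(f)$ is sufficiently small.
\end{lemma}

\begin{proof}
After applying a symmetry, $f=W+h$ with $\|h\|=\dd(f)$. By minimality, $h$ is orthogonal to the tangent vectors $iW$, $W_1$, $\partial_jW$ of $\W$. So is $W$, and hence $h=\alpha W+h^\perp$ with $\alpha\in\R$ and $h^\perp\in\A^\perp$. By \eqref{expand} and the equation for $W$,
\[
-\alpha^2\|W\|^2+\F(h^\perp)=\F(h)=O(\|h\|^3).
\]
For small $\|h\|$, \eqref{coercive} then gives $\|h\|\lesssim|\alpha|$. Since $\delta(f)=-2\alpha\|W\|^2-\|h\|^2$, the lemma follows.
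\end{proof}

\begin{lemma}\label{L:travel}
There is $\rho>0$ with the following property. Let $u$ be a subcritical threshold solution, and write $\dd(t)=\dd(u(t))$. If $\|u(t)-W\|\le\rho$, then $u$ exists on $[t-1,t+1]$ and
\begin{equation}\label{lip}
\|u(s)-u(t)\|+\dd(s)\lesssim\dd(t)\qtq{for}|s-t|\le1 .
\end{equation}
If $\|u(t)-W\|\le\rho$ for all $t\in[t_1,t_2]$, then
\begin{equation}\label{travel}
\|u(t_2)-u(t_1)\|+\int_{t_1}^{t_2}\dd(t)\,dt\lesssim\dd(t_1)+\dd(t_2).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\|u(t)-W\|\le\rho$, and let $w\in\W$ be a point nearest to $u(t)$. Both $u(t)$ and $w$ lie in the closed ball $B'$ of radius $2\rho$ about $W$. For small $\rho$, $B'$ is contained in the ball of Lemma~\ref{L:smooth}. As $w$ is stationary, that lemma gives $\|u(s)-w\|\lesssim\dd(t)$ for $|s-t|\le1$. This proves \eqref{lip}.

Now let $a=\chi_R|x|^2$ and
\[
H(f)=D_a(f)-8\bigl(\|f\|^2-\|f\|_4^4\bigr)=D_{a-|x|^2}(f).
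\]
Both $V_a$ and $H$ are continuous real polynomials on $\dot H^1$, and both vanish on $\W$. For $V_a$ this holds because elements of $\W$ have constant phase. For $H$ it follows from \eqref{virial} and \eqref{delta}, because they are stationary. The weight $a-|x|^2$ vanishes for $|x|\le R$, and its derivatives of order $k$ are $O(|x|^{2-k})$ uniformly in $R$. By the Sobolev and Hardy inequalities, the operator norm of $H'(W)$ is therefore at most a constant times
\[
\|\nabla W\|_{L^2(|x|>R)}+\|W\|_{L^4(|x|>R)}^3+\||x|^{-1}W\|_{L^2(|x|>R)} .
\]
So we may fix $R$ large, and then $\rho$ small, such that $H'$ has norm at most $c_0$ on $B'$. Comparing $u(t)$ with $w$, we get
\[
|H(u(t))|\le c_0\dd(t)\qtq{and}|V_a(u(t))|\lesssim\dd(t).
\]
By \eqref{virial}, \eqref{delta}, and Lemma~\ref{L:dist},
\[
\tfrac{d}{dt}V_a(u(t))=8\delta(u(t))+H(u(t))\ge7c_0\dd(t).
\]
Integration yields the bound on $\int_{t_1}^{t_2}\dd$.

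Finally, if $[\tau,\tau+1]\subset[t_1,t_2]$, then \eqref{lip} gives $\|u(\tau+1)-u(\tau)\|\lesssim\dd(t)$ for every $t\in[\tau,\tau+1]$. Hence this increment is $O(\int_\tau^{\tau+1}\dd)$. Cutting $[t_1,t_2]$ into unit intervals and one shorter final interval, we obtain $\|u(t_2)-u(t_1)\|\lesssim\int_{t_1}^{t_2}\dd+\dd(t_2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A rigidity result}\label{S:rigid}

\begin{theorem}\label{T:rigid}
There is $\eta_*>0$ with the following property. If a subcritical threshold solution $u:I\times\R^4\to\C$ satisfies $\dd(u(t))\le\eta_*$ for all $t\in[0,\sup I)$, then a spatial translate of $u$ is radial.
\end{theorem}

The theorem follows from the next two propositions, with a symmetry applied in between to turn $W_\infty$ into $W$.

\begin{proposition}[Exponential convergence]\label{P:exp}
Let $u$ be as in Theorem~\ref{T:rigid}, with $\eta_*$ a sufficiently small absolute constant. Then $\sup I=\infty$, and there are $W_\infty\in\W$ and $c,C>0$ such that $\|u(t)-W_\infty\|\le Ce^{-ct}$ for $t\ge0$.
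\end{proposition}

\begin{proof}
After applying a symmetry, $\|u(0)-W\|\le\eta_*$. As long as $u$ stays within $\rho$ of $W$, \eqref{travel} gives $\|u(t)-W\|\lesssim\eta_*$. If $\eta_*\ll\rho$, continuity shows that $\|u(t)-W\|\le\rho$ on all of $[0,\sup I)$. The first part of Lemma~\ref{L:travel} then gives $\sup I=\infty$.

By \eqref{travel}, $Y(t):=\int_t^\infty\dd(s)\,ds$ is finite. Sending $t_2\to\infty$ in \eqref{travel} along a sequence with $\dd(t_2)\to0$, we get $Y(t)\lesssim\dd(t)=-Y'(t)$. Hence $Y(t)\lesssim e^{-ct}$, and \eqref{lip} gives $\dd(t)\lesssim\int_t^{t+1}\dd\lesssim e^{-ct}$. Using \eqref{travel} once more, $\|u(t_2)-u(t_1)\|\lesssim e^{-ct_1}$ for $t_2\ge t_1\ge0$. So $u(t)$ converges exponentially, and the limit lies in the closed set $\W$.
\end{proof}

\begin{proposition}[Symmetry]\label{P:radial}
Let $u$ be a solution to \eqref{nls} such that $\|u(t)-W\|\le Ce^{-ct}$ for all $t\ge0$ and some $c,C>0$. Then $u$ is radial.
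\end{proposition}

\begin{proof}
Reflections generate the orthogonal group, so it suffices to show that $u$ is invariant under each of them. After rotating coordinates, we need only consider $\sigma f(x)=f(-x_1,x_2,x_3,x_4)$. Call $h$ \emph{odd} if $\sigma h=-h$.

Let $\Phi=\Phi_{-1}$ and $A=\Phi'(W)$, a bounded real-linear operator on $\dot H^1$. The map $\Phi$ commutes with $\sigma$, fixes every translate of $W$, and preserves the energy. Differentiating the first two facts and using \eqref{expand} for the third, we find
\[
A\sigma=\sigma A,\qquad A\,\partial_1W=\partial_1W,\qquad\F(Ah)=\F(h).
\]
We claim that
\begin{equation}\label{linear}
\|A^kh\|\lesssim(1+k)\|h\|\qtq{for all odd}h\qtq{and all}k\ge0 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\{\partial_1W\}^\perp$. Every element of $\A$ other than $\partial_1W$ is fixed by $\sigma$, so $\Pi h\in\A^\perp$ when $h$ is odd. Also $\F(h)=\F(\Pi h)$, because $(\Delta+3W^2)\partial_1W=0$. As $A^kh$ is odd, \eqref{coercive} gives
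\[
\|\Pi A^kh\|^2\sim\F(A^kh)=\F(h)\lesssim\|h\|^2 .
\]
Hence $A^{k+1}h-A^kh=(A-1)\Pi A^kh$ has norm $O(\|h\|)$, uniformly in $k$. This proves \eqref{linear}.

Consider the odd functions $v_n=u(n)-\sigma u(n)$, which satisfy $\|v_n\|\lesssim e^{-cn}$. We have $v_n=\Phi(u(n+1))-\Phi(\sigma u(n+1))$, and both arguments are within $O(e^{-cn})$ of $W$. By Lemma~\ref{L:smooth}, for large $n$,
\[
v_n=Av_{n+1}+r_n\qtq{with}r_n\text{ odd and }\|r_n\|\lesssim e^{-cn}\|v_{n+1}\| .
\]
We iterate this relation, as in the Lyapunov--Perron method. By \eqref{linear}, $A^kv_{n+k}\to0$ as $k\to\infty$, so $v_n=\sum_{k\ge0}A^kr_{n+k}$. Another use of \eqref{linear} gives
\[
\sup_{m\ge n}\|v_m\|\lesssim e^{-cn}\sup_{m\ge n}\|v_m\| .
\]
Thus $v_n=0$ for large $n$, and $u=\sigma u$ by uniqueness.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{S:main}

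\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $u:I\times\R^4\to\C$ be a subcritical threshold solution. If it blows up in neither direction, then it is global and scatters, by Theorem~\ref{T:local}. Otherwise, reversing time if necessary, we may assume that it blows up forward.

Fix $0<\eta<\min\{\eta_*,\dd(u(0))\}$. By Proposition~\ref{P:seq}, there are positive times $t_n\nearrow\sup I$ with $\eta>\dd(u(t_n))\to0$. Following \cite{MMMZ}, let $s_n$ be the last time in $[0,t_n]$ at which $\dd(u(t))=\eta$. The sequence $s_n$ is nondecreasing, and $\dd(u(t))\le\eta$ on $[s_n,t_n]$.

Suppose that $s_n\to\sup I$. Since $E_c=\|W\|^2$, Lemma~\ref{L:PS} applies to $u$ at the times $s_n$. Along a subsequence, there are then rescaled solutions
\[
w_n(t,x)=\lambda_nu(s_n+\lambda_n^2t,\lambda_nx+x_n)\qtq{with}w_n(0)\to w_0\in\K .
\]
The solution $w$ with data $w_0$ blows up in both directions, and it is global by Proposition~\ref{P:global}. We have $E(w_0)=E(W)$, $\|w_0\|\le\|W\|$, and $\dd(w_0)=\eta>0$, so $w$ is a subcritical threshold solution. Moreover, $w_n\to w$ in $\dot H^1$, locally uniformly in time.

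Put $\tau_n=(t_n-s_n)/\lambda_n^2$. Then $\dd(w_n(\tau_n))\to0$, whereas $\dd(w(t))$ never vanishes. Hence $\tau_n\to\infty$. As $\dd(w_n(t))\le\eta$ on $[0,\tau_n]$, we get $\dd(w(t))\le\eta$ for all $t\ge0$. By Theorem~\ref{T:rigid}, a translate of $w$ is radial. But by Theorem~\ref{T:DM}, no radial subcritical threshold solution blows up in both directions. This is a contradiction.

Therefore $s_n\to s$ for some $s<\sup I$, and $\dd(u(t))\le\eta$ on $[s,\sup I)$. By Theorem~\ref{T:rigid}, a translate of $u$ is radial. Since $u$ blows up forward, Theorem~\ref{T:DM} shows that $u$ is global and agrees with $W^-$ up to symmetries.
\end{proof}

\end{document}
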